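\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=1.2in, right=1.2in, top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\D{\mathbb{D}}
\def\HH{\mathbb{H}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\RR{\mathcal{R}}
\def\K{\mathcal{K}}
\def\G{\Gamma}
\def\HS{\mathrm{HS}}
\def\op{\mathrm{op}}
\def\e{\varepsilon}
\def\im{\mathrm{i}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Sharp stability of half-harmonic maps]{Sharp quantitative stability of half-harmonic maps from $\R$ to $\S$ in every degree}
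\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study maps $u:\R\to\S$ of degree $d\geq1$ in terms of their energy deficit $D(u)=\|u\|^2_{\dot H^{1/2}}-d$. We prove that there is always a Blaschke product $B$ of degree $d$ with $\|u/B\|^2_{\dot H^{1/2}}\leq (d+1)D(u)$, and a rational function $R$ of degree at most $d$ with $\|u-R\|^2_{\dot H^{1/2}}\leq(d+1)D(u)$. No smallness or compactness is assumed, and both constants are optimal for every $d$. The linearized operators have the uniform spectral gap $1/(d+1)$, which is also optimal. For the distance to M\"obius maps in degree one, we lower the constant $36$ of Deng, Sun and Wei to $7/3$, and show that it cannot be lowered to $2$. In higher degree the deficit does not control the distance to a single Blaschke product, even qualitatively. We prove that the squared distance to sums of Blaschke products is at most $Cd^2D(u)(1+\log_+(1/D(u)))$ with an absolute constant $C$, and that the logarithm and the factor $d^2$ are both necessary.
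\end{abstract}

\maketitle
\setlength{\parskip}{0.4em}

\section{Introduction}
\subsection{Motivation and main results}
The Dirichlet energy is conformally invariant in dimension two. Its counterpart in dimension one is
\begin{align}\label{energy}
\mathcal E(u)=\|u\|^2:=\frac1{4\pi^2}\iint_{\R\times\R}\frac{|u(x)-u(y)|^2}{|x-y|^2}\,dx\,dy .
\end{align}
Throughout the paper, $\|\cdot\|$ without a subscript is this $\dot H^{1/2}$ seminorm, and $\dist$ is the associated distance. The critical points of $\mathcal E$ among maps into the unit circle $\S\subset\mathbb C$ are the half-harmonic maps of Da Lio and Rivi\`ere \cite{DR}. By the classification in \cite{MS,DaLio}, the non-constant ones of finite energy are the Blaschke products
\begin{align}\label{blaschke}
B(x)=e^{\im\vartheta}\prod_{j=1}^d\frac{x-a_j}{x-\bar a_j},\qquad \vartheta\in\R,\quad a_j\in\HH=\{\Im z>0\},
\end{align}
and their complex conjugates. Let $\B_d$ be the set of the maps \eqref{blaschke}, and let $\A_d$ be the set of all $u\in\dot H^{1/2}(\R;\S)$ of degree $d$. We always assume $d\geq1$, since negative degrees reduce to this case by conjugation. The deficit
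\[
D(u)=\|u\|^2-d,\qquad u\in\A_d,
\]
is non-negative and vanishes exactly on $\B_d$, see \cite{MP}. The aim of this paper is to determine what $D(u)$ controls, first at the linearized level and then for arbitrary $u$.

The second variation of $\mathcal E$ at $B\in\B_d$ along $Be^{\im th}$, with $h$ real, is
\begin{align}\label{def:Q}
Q_B(h)=\frac1{4\pi^2}\iint\frac{(h(x)-h(y))^2}{|x-y|^2}\Re\big(B(x)\overline{B(y)}\big)\,dx\,dy\geq 0.
\end{align}
Its null space $\K_B$ is the kernel of the linearized operator. After special cases were treated by Sire, Wei and Zheng \cite{SWZ} and by Lenzmann and Schikorra \cite{LS}, Deng, Sun and Wei \cite[Theorem 1.1]{DSW} proved that every $B$ is non-degenerate, that is, $\dim\K_B=2d+1$. Our first result makes this quantitative, uniformly on the non-compact set $\B_d$.

\begin{theorem}\label{thm:gap}
For every $B\in\B_d$ and every real-valued $h\in\dot H^{1/2}(\R)$,
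\begin{align}\label{gap}
Q_B(h)\geq\frac1{d+1}\dist(h,\K_B)^2 .
\end{align}
For no $d$ can the constant $1/(d+1)$ be increased.
\end{theorem}

We turn to stability. The model is the inequality of Bianchi and Egnell \cite{BE} for the Sobolev quotient. For maps $\S^2\to\S^2$ of degree one, a linear stability estimate is due to Bernand-Mantel, Muratov and Simon \cite{BMS}, with shorter proofs in \cite{HZ,Top}. For half-harmonic maps, Deng, Sun and Wei \cite[Theorems 1.3--1.5]{DSW} proved three statements.
\begin{itemize}
\item In degree one, $\dist(u,\B_1)^2\leq36D(u)$.
\item In degree two, no estimate $\dist(u,\B_2)^2\leq CD(u)$ holds for all $u$.
\item In degree $d$, such an estimate holds near a compact subset of $\B_d$, with a constant and a neighborhood that depend on the subset.
\end{itemize}
We know of no later improvement of these results. They are the input for the recent stability theorem of Martino, Mazowiecka and Schikorra \cite{MMS} for the $W^{s,1/s}$ energies.

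Our main result is that uniform linear stability does hold in every degree, in either of two forms. One may use the group structure of $\S$ and compare $u$ with $B$ through the quotient $u/B=u\bar B$. Or one may keep the difference and leave the amplitudes of the bubbles free, as in \cite{BE}. For the second form, let $\RR_d$ be the set of rational functions of degree at most $d$ that are bounded on $\HH$. A generic element of $\RR_d$ is $\lambda_0+\sum_{j=1}^d\lambda_j\phi_j$ with $\phi_j\in\B_1$ and $\lambda_j\in\mathbb C$.

\begin{theorem}\label{thm:main}
For every $u\in\A_d$ there exist $B\in\B_d$ and $R\in\RR_d$ such that
\begin{align}\label{main}
\|u\bar B\|^2\leq(d+1)D(u),\qquad \|u-R\|^2\leq(d+1)D(u).
\end{align}
For every $d$, each inequality becomes false if $d+1$ is replaced by a smaller number.
\end{theorem}

Factorizations of circle-valued maps into M\"obius maps and a controlled phase were studied by Berlyand, Mironescu, Rybalko and Sandier \cite{BMRS} and by Mironescu \cite{Mir}. The point of the first inequality in \eqref{main} is that the remaining factor is bounded linearly by the deficit, with the best constant.

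The remaining theorems concern the distance to Blaschke products themselves.

\begin{theorem}\label{thm:one}
For every $u\in\A_1$,
\begin{align}\label{one}
\dist(u,\B_1)^2\leq\min\Big\{\frac73D(u),\ 2D(u)+\frac12D(u)^2\Big\}.
\end{align}
The coefficient $2$ is optimal as $D(u)\to0$. However, there is $u\in\A_1$ with $\dist(u,\B_1)^2>2.01\,D(u)$.
\end{theorem}

So the best global constant is strictly worse than the local one, as K\"onig \cite{Kon} found for the Sobolev inequality. In higher degree the constant depends on $\diam B$, by which we mean the diameter of the zero set of $B$ in the hyperbolic metric of curvature $-1$.

\begin{theorem}\label{thm:local}
For every $u\in\A_d$, the Blaschke product in Theorem \ref{thm:main} can be chosen so that
\begin{align}\label{local1}
\|u-B\|^2\leq d\,(11+2\diam B)\,D(u).
\end{align}
If $\|u-B_0\|\leq1/2$ for some $B_0\in\B_d$, then also
\begin{align}\label{local2}
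\|u-B\|^2\leq d\,(23+4\log d+2\diam B_0)\,D(u).
\end{align}
\end{theorem}

Here, in contrast with \cite[Theorem 1.5]{DSW}, the size of the neighborhood is universal and the constant is explicit.

For maps $\S^2\to\S^2$ of higher degree, an estimate with a logarithmic loss was conjectured in \cite{DSW2}. Rupflin \cite{Rup} showed that a single rational map cannot suffice. She proved the sharp estimate $\dist^2\leq C_d\,\delta(1+|\log\delta|)$, where $\delta$ is the deficit and the distance is taken to collections of rational maps living at different scales. We prove the half-harmonic counterpart, and we also find the growth of the constant in $d$. Let $\M_d$ be the set of sums $B_1+\dots+B_n$ of non-constant Blaschke products whose degrees add up to $d$. Thus $\B_d\subset\M_d\subset\RR_d$.

\begin{theorem}\label{thm:global}
For every $u\in\A_d$ with $D(u)>0$ there is $B_1+\dots+B_n\in\M_d$ such that
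\begin{align}\label{global}
\Big\|u-\sum_{i=1}^nB_i\Big\|^2\leq d^2D(u)\Big(71+16\log_+\frac1{D(u)}\Big).
\end{align}
For $i\neq j$, the zero sets of $B_i$ and $B_j$ are at hyperbolic distance at least $2\log(1/D(u))$.
\end{theorem}

The last theorem shows that sums are needed, and that the orders $d^2\log(1/D)$ in \eqref{global} and $d\diam B_0$ in \eqref{local2} are optimal.

\begin{theorem}\label{thm:counter}
Let $d\geq2$.
\begin{enumerate}
\item[(a)] There are $u_n\in\A_d$ with $D(u_n)\to0$ and $\inf_n\dist(u_n,\B_d)>0$.
\item[(b)] There are $u_n\in\A_d$ and $B_n\in\B_d$ with $\|u_n-B_n\|\to0$, $0<D(u_n)\to0$ and $\diam B_n\to\infty$, such that
\[
\liminf_{n\to\infty}\frac{\dist(u_n,\M_d)^2}{D(u_n)\log(1/D(u_n))}\geq\frac{d(d+1)}{36},\qquad
\liminf_{n\to\infty}\frac{\dist(u_n,\B_d)^2}{D(u_n)\diam B_n}\geq\frac d{18}.
\]
\end{enumerate}
\end{theorem}

We have not determined the best constant in $\dist(u,\B_1)^2\leq CD(u)$, which lies in $(2.01,7/3]$. The absolute numerical factors in Theorems \ref{thm:local} and \ref{thm:global} are not claimed to be optimal.

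\subsection{Comments on the proofs}
On the circle, $D(u)/2$ is the squared Hilbert--Schmidt norm of the Hankel operator $\G_u$. Let $s$ be its operator norm, so that $2s^2\leq D(u)$. Nehari's theorem gives a bounded holomorphic function at uniform distance $s$ from $u$. We take $B$ to be the inner factor of this function, and an index count shows that $B\in\B_d$. The Hankel operator of $u\bar B$ still has norm at most $s$, and it is a copy of $\G_u$ on a subspace of codimension $d$. Hence its squared Hilbert--Schmidt norm exceeds that of $\G_u$ by at most $ds^2$. This is the origin of the constant $d+1$.

The operator theory that we use is classical. The structure of best approximations is due to Adamyan, Arov and Krein \cite{AAK}, and our $R$ is an optimal approximation in the Hankel norm in their sense. Singular value bounds for the error of such approximations go back to Glover \cite{Glo}. The comparison of $\G_g$ with $\G_{\bar g}$ for symbols of constant modulus is due to Peller and Khrushchev \cite{PK}. A general reference is \cite{Pel}.

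To obtain the correct dependence on $d$ in Theorems \ref{thm:local} and \ref{thm:global}, we show that $u\bar B$ is the sum of a function bounded by $\sqrt{2D(u)}$ and a function of energy at most $D(u)$. The degree does not enter these bounds. An exact identity then expresses the distance to sums of Blaschke products through the oscillation of $u\bar B$ as seen from the zeros of $B$, and it remains to group the zeros into clusters.

The examples in Theorem \ref{thm:counter} rotate distant bubbles against each other by a logarithmic phase. This idea is taken from \cite[Section 5]{DSW}, and tying the size of the rotation to the separation of the bubbles is taken from \cite{Rup}. We arrange $d$ bubbles along one geodesic so that the rotations accumulate.

\subsection{Structure of the paper}
Section \ref{sec:pre} collects the facts on Hankel operators and harmonic measure that we need. Theorem \ref{thm:gap} is proved in Section \ref{sec:gap}. Section \ref{sec:stab} contains the upper bounds in Theorems \ref{thm:main}--\ref{thm:global}. Section \ref{sec:counter} proves the optimality of $d+1$ and Theorem \ref{thm:counter}. The degree one example is computed in the Appendix.

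\section{Preliminary}\label{sec:pre}
\subsection{Formulations on the unit circle}
The Cayley transform from $\HH$ to the unit disc $\D$ preserves the seminorm, the degree, the hyperbolic distance and the classes $\B_d,\M_d,\RR_d$. We work on $\S=\partial\D$ except in Section \ref{sec:comb}. Let $m$ be the normalized arclength measure and $\hat f(k)=\int f\bar z^k\,dm$. Then
\[
\|f\|^2=\langle f,f\rangle,\qquad\text{where}\quad\langle f,g\rangle=\sum_{k\in\mathbb Z}|k|\hat f(k)\overline{\hat g(k)}.
\]
For $u\in\dot H^{1/2}(\S;\S)$ one has $\deg u=\sum_kk|\hat u(k)|^2$, see \cite[Theorem 12.6]{BM}. A Blaschke product with zeros $a_1,\dots,a_d\in\D$ can be written on $\S$ as
\begin{align}\label{Bq}
B=c\,z^d\,\bar q/q,\qquad |c|=1,\qquad q(z)=\prod_{j=1}^d(1-\bar a_jz).
\end{align}
We write $Z(B)$ for its zeros, listed with multiplicity.

The hyperbolic distance is denoted by $\rho$, so that $\rho(0,r)=\log\frac{1+r}{1-r}$. If $\phi\in\B_1$ vanishes at $a$, then $1-|\phi(z)|^2=\cosh^{-2}(\rho(a,z)/2)\leq4e^{-\rho(a,z)}$. Hence, for a Blaschke product $B$ of degree at most $d$,
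\begin{align}\label{far}
1-|B(z)|^2\leq4de^{-r}\quad\text{if }\rho(z,a)\geq r\text{ for all }a\in Z(B).
\end{align}

\subsection{Hankel and Toeplitz operators}
Let $P_+$ be the orthogonal projection of $L^2(m)$ onto the Hardy space $H^2$, and let $P_-=I-P_+$. The Hankel and Toeplitz operators with symbol $f$ act on $H^2$ by
\[
\G_f\xi=P_-(f\xi),\qquad T_f\xi=P_+(f\xi).
\]
We use $T_f$ only for bounded $f$. For $f\in L^2$, the operator $\G_f$ is first defined on $H^\infty$, and it depends only on $P_-f$. Computing in the basis $\{z^k\}$ gives $\|\G_f\|_\HS^2=\sum_{k<0}|k||\hat f(k)|^2$. Therefore
\begin{align}\label{HS}
\|f\|^2=\|\G_f\|_\HS^2+\|\G_{\bar f}\|_\HS^2,\qquad \deg u=\|\G_{\bar u}\|_\HS^2-\|\G_u\|_\HS^2,
\end{align}
and $D(u)=2\|\G_u\|_\HS^2$ for $u\in\A_d$.

Besides the inner--outer factorization, we use the following standard facts, see \cite[Chapters 1 and 3]{Pel}.
\begin{itemize}
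\item (Nehari) If $\G_f$ is bounded, then $\|\G_f\|_\op=\min\{\|g\|_\infty:g\in L^\infty,\ P_-g=P_-f\}$.
\item (Coburn) If $g\in L^\infty$ is not zero, then $\ker T_g=\{0\}$ or $\ker T_{\bar g}=\{0\}$.
\item $T_g^*=T_{\bar g}$, and $T_{\bar\phi g\chi}=T_{\bar\phi}T_gT_\chi$ for $\phi,\chi\in H^\infty$.
\item An inner function $B$ belongs to $\B_d$ if and only if $\ker T_{\bar B}=H^2\ominus BH^2$ has dimension $d$.
\end{itemize}
Both norms of $\G_f$ are unchanged when $f$ is composed with a M\"obius map of $\D$. For $\|\cdot\|_\op$ this follows from Nehari's theorem. For $\|\cdot\|_\HS$ it is the invariance of the Dirichlet integral of the antiholomorphic part of the harmonic extension of $f$.

\begin{lemma}\label{lem:mult}
If $B\in\B_d$ and $\G_f$ is bounded, then $\G_{Bf}=\G_fT_B$ and
\[
\|\G_{Bf}\|_\HS^2\leq\|\G_f\|_\HS^2\leq\|\G_{Bf}\|_\HS^2+d\,\|\G_f\|_\op^2 .
\]
\end{lemma}
\begin{proof}
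The identity follows from the definitions. Since $T_B$ is an isometry onto $BH^2$, we have $\|\G_f\|_\HS^2=\|\G_{Bf}\|_\HS^2+\sum_{j=1}^d\|\G_fe_j\|_{L^2}^2$ for an orthonormal basis $\{e_j\}$ of $H^2\ominus BH^2$.
\end{proof}

\begin{lemma}\label{lem:index}
Suppose that $|g|=s>0$ a.e. Then there is $\tau\in[0,\infty]$ such that
\begin{align}\label{trace}
\|\G_g\|_\HS^2=s^2\dim\ker T_g+\tau,\qquad\|\G_{\bar g}\|_\HS^2=s^2\dim\ker T_{\bar g}+\tau .
\end{align}
This has two consequences.
\begin{enumerate}
\item[(a)] If $\|\G_g\|_\HS<\infty$ and $\ker T_g\neq\{0\}$, then $\|\G_{\bar g}\|_\HS^2=\|\G_g\|_\HS^2-s^2\dim\ker T_g$.
\item[(b)] If $u\in\A_d$, then $\dim\ker T_{\bar u}=d$ and $\|\G_u\|_\op<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $T=T_g$ we have
\begin{align}\label{pyth}
\G_g^*\G_g=s^2-T^*T,\qquad \G_{\bar g}^*\G_{\bar g}=s^2-TT^*.
\end{align}
By the polar decomposition, $T^*T$ on $(\ker T)^\perp$ is unitarily equivalent to $TT^*$ on $(\ker T^*)^\perp$. Taking traces gives \eqref{trace}. Part (a) follows from Coburn's lemma.

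For (b), \eqref{HS} and \eqref{trace} give $\dim\ker T_{\bar u}-\dim\ker T_u=d\geq1$. So $\ker T_u=\{0\}$ by Coburn's lemma, and $\dim\ker T_{\bar u}=d$. By \eqref{pyth}, $\|\G_u\xi\|_{L^2}<\|\xi\|_{L^2}$ for all $\xi\neq0$. As $\G_u$ is compact, its norm is attained and is less than $1$.
\end{proof}

\subsection{Harmonic measure and the distance to Blaschke products}
For $a\in\D$ let $d\mu_a=\frac{1-|a|^2}{|z-a|^2}dm$ be the harmonic measure, and write $f(a)=\int f\,d\mu_a$ for the harmonic extension of $f$.

\begin{lemma}\label{lem:point}
For $f\in\dot H^{1/2}(\S)$ and $a,b\in\D$,
\begin{gather}
\int|f-f(a)|^2d\mu_a\leq\|\G_f\|_\op^2+\|\G_{\bar f}\|_\op^2\leq\|f\|^2,\label{var}\\
|f(a)-f(b)|^2\leq2\rho(a,b)\|f\|^2.\label{growth}
\end{gather}
\end{lemma}
\begin{proof}
By M\"obius invariance we may take $a=0$. The integral in \eqref{var} then equals $\|\G_f1\|_{L^2}^2+\|\G_{\bar f}1\|_{L^2}^2$. With $r=|b|$, the Cauchy--Schwarz inequality gives
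\[
|f(b)-f(0)|^2\leq\|f\|^2\sum_{k\neq0}\frac{r^{2|k|}}{|k|}=2\|f\|^2\log\frac1{1-r^2}\leq2\rho(0,b)\|f\|^2.\qedhere
\]
\end{proof}

The case $n=1$ of the next identity is the analogue of a computation for harmonic maps in \cite[Section 2]{DSW2}.

\begin{lemma}\label{lem:identity}
For $f\in\dot H^{1/2}(\S)$ and a Blaschke product $B$,
\begin{align}\label{pairing}
\langle f,B\rangle=\sum_{a\in Z(B)}\int f\bar B\,d\mu_a .
\end{align}
For $u\in\A_d$ and $B_1+\dots+B_n\in\M_d$,
\begin{align}\label{identity}
\Big\|u-\sum_{i}B_i\Big\|^2=D(u)+\sum_i\sum_{a\in Z(B_i)}\int|u\bar B_i-1|^2d\mu_a+\sum_{i\neq j}\langle B_i,B_j\rangle .
\end{align}
\end{lemma}
\begin{proof}
We have $\langle f,B\rangle=\int f\,\overline{zB'}\,dm$, and $zB'/B=\sum_{a\in Z(B)}d\mu_a/dm$ on $\S$. This gives \eqref{pairing}. Since $|u\bar B_i|=1$, it follows that
\[
2\deg B_i-2\Re\langle u,B_i\rangle=\sum_{a\in Z(B_i)}\int|u\bar B_i-1|^2d\mu_a .
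\]
Now expand the square and use $\|u\|^2=D(u)+\sum_i\deg B_i$ and $\|B_i\|^2=\deg B_i$.
\end{proof}

Finally, if $\phi\in\B_1$ vanishes at $a$, its Taylor series shows that
\begin{align}\label{bloch}
|\langle f,\phi\rangle|=(1-|a|^2)\,|(P_+f)'(a)| .
\end{align}
For $f\in\B_1$ the right-hand side equals $1-|f(a)|^2$.

\section{Non-degeneracy of the linearized operator}\label{sec:gap}

\begin{lemma}\label{lem:Q}
For $B\in\B_d$ and real $h\in\dot H^{1/2}(\S)$ we have $Q_B(h)=2\|\G_{Bh}\|_\HS^2$. With $q$ as in \eqref{Bq}, the space $\K_B$ consists of the functions $p/|q|^2$, where $p$ is a real trigonometric polynomial of degree at most $d$.
\end{lemma}
\begin{proof}
For smooth $h$, expanding the double integral shows that $Q_B(h)$ is the coefficient of $t^2$ in $\mathcal E(Be^{\im th})$. On the other hand $\G_B=0$, so
\[
\mathcal E(Be^{\im th})=d+2\|\G_{Be^{\im th}}\|_\HS^2=d+2t^2\|\G_{Bh}\|_\HS^2+O(t^3).
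\]
Both quadratic forms are bounded by $\|h\|^2$, so they agree for all $h$ by density.

Thus $h\in\K_B$ if and only if $Bh\in H^2$. Since $q^2Bh=cz^d|q|^2h$ and $q^{\pm1}\in H^\infty$, this says that the real function $|q|^2h$ has no Fourier modes below $-d$.
\end{proof}

This recovers the formula $\dim\K_B=2d+1$ of \cite{DSW}.

\begin{proof}[{\bf Proof of Theorem \ref{thm:gap}}]
By Nehari's theorem there is $g$ with $\G_g=\G_{Bh}$ and $\|g\|_\infty=\|\G_{Bh}\|_\op$. Set $h_0=2\Re P_-(\bar Bg)$. Then $\G_{h_0}=\G_{\bar Bg}$, and Lemma \ref{lem:mult} gives
\[
\|h_0\|^2=2\|\G_{\bar Bg}\|_\HS^2\leq2\|\G_g\|_\HS^2+2d\|g\|_\infty^2\leq(d+1)Q_B(h).
\]
Moreover $\G_{Bh_0}=\G_{\bar Bg}T_B=\G_g=\G_{Bh}$, so $h-h_0\in\K_B$. This proves \eqref{gap}.

For $B=z^d$ and $h=z^{d+1}+\bar z^{d+1}$, Lemma \ref{lem:Q} gives $Q_B(h)=2$ and $\dist(h,\K_B)^2=2(d+1)$. So equality occurs in \eqref{gap}.
\end{proof}

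\section{Stability of half-harmonic maps}\label{sec:stab}
In this section $u\in\A_d$ is fixed, and we write
\[
D=D(u),\qquad s=\|\G_u\|_\op .
\]
Then $2s^2\leq D$, and $s<1$ by Lemma \ref{lem:index}. If $D=0$, then $u\in\B_d$ and there is nothing to prove. So we assume $s>0$. All the upper bounds rest on the following factorization.

\begin{proposition}\label{prop:factor}
There is $B\in\B_d$ such that $v=u\bar B$ has the following properties.
\begin{enumerate}
\item[(i)] There is $F\in H^\infty$ with $F_*:=(1-s^2)/F\in H^\infty$ and $|v-F|=|\bar v-F_*|=s$ a.e.
\item[(ii)] $\|\G_v\|_\op\leq s$, $\|\G_{\bar v}\|_\op\leq s$, and $T_v$ is invertible.
\item[(iii)] $\|\G_v\|_\HS^2=\|\G_{\bar v}\|_\HS^2\leq D/2+ds^2$.
\item[(iv)] There is $w\in\dot H^{1/2}(\S)$ with $|v-w|\leq2s$ a.e.\ and $\|w\|^2\leq D-2s^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Nehari's theorem, $u=f+g$ with $f\in H^\infty$ and $\|g\|_\infty=s$. Let $\xi\in H^2$ be a unit vector at which the compact operator $\G_u=\G_g$ attains its norm. Then
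\[
s=\|P_-(g\xi)\|_{L^2}\leq\|g\xi\|_{L^2}\leq s .
\]
Hence $T_g\xi=0$. Since $\xi\neq0$ a.e., we also get $|g|=s$ a.e. By Lemma \ref{lem:index}(a),
\begin{align}\label{gbar}
\|\G_{\bar g}\|_\HS^2\leq D/2-s^2 .
\end{align}

Write $f=BF$ with $B$ inner and $F$ outer. As $|F|=|f|\geq1-s>0$ on $\S$, we have $1/F\in H^\infty$. Put
\[
v=u\bar B,\qquad g_1=v-F=g\bar B,\qquad g_2=\bar v-F_* .
\]
Using $F\bar v=1-g_1\bar v$ and $s^2=g_1\bar g_1$, we find
\begin{align}\label{g2}
Fg_2=F\bar v-1+s^2=-g_1(\bar v-\bar g_1)=-g_1\bar F .
\end{align}
So $|g_1|=|g_2|=s$, which is (i).

Since $\G_v=\G_{g_1}$ and $\G_{\bar v}=\G_{g_2}$, both operators have norm at most $s$. By \eqref{pyth}, $T_v$ and $T_v^*$ are bounded below, and (ii) follows. Now $T_{\bar u}=T_{\bar B}T_{\bar v}$ with $T_{\bar v}$ invertible. Hence $\dim\ker T_{\bar B}=\dim\ker T_{\bar u}=d$, that is, $B\in\B_d$.

The equality in (iii) follows from \eqref{trace}, because $T_v$ is invertible. The inequality is Lemma \ref{lem:mult} applied to $v$, because $Bv=u$.

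To prove (iv), note that $T_{g_1}=T_{\bar B}T_g$ has a nontrivial kernel. By \eqref{g2}, $T_{g_2}=-T_{\bar F}T_{g_1}T_{1/F}$, where the first and last factors are invertible. So the kernels of $T_{g_1}$ and $T_{g_2}$ have the same positive dimension. Also $\|\G_{g_1}\|_\HS=\|\G_{g_2}\|_\HS<\infty$ by (iii). Lemma \ref{lem:index}(a), Lemma \ref{lem:mult} and \eqref{gbar} now give
\[
\|\G_{\bar g_2}\|_\HS^2=\|\G_{\bar g_1}\|_\HS^2=\|\G_{B\bar g}\|_\HS^2\leq D/2-s^2 .
\]
Define $w=v-g_1-\bar g_2$. Then $|v-w|\leq2s$. Moreover $w=F-\bar g_2$ and $\bar w=F_*-\bar g_1$, so
\[
\|w\|^2=\|\G_{\bar g_2}\|_\HS^2+\|\G_{\bar g_1}\|_\HS^2\leq D-2s^2.\qedhere
\]
\end{proof}

We keep $B$, $v$, $F$, $F_*$ and $w$ for the rest of the section. Note that $\|u\bar B\|$ does not change when $B$ is multiplied by a constant $c\in\S$.

\begin{proof}[{\bf Proof of the inequalities in Theorem \ref{thm:main}}]
By (iii),
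\[
\|u\bar B\|^2\leq D+2ds^2\leq(d+1)D .
\]
Next define $R\in H^2$ by $\bar R=P_-(F_*\bar B)$. Then $B\bar R=F_*-BP_+(F_*\bar B)\in H^2$. With $q$ as in \eqref{Bq}, it follows that $cz^d\,\overline{qR}=qB\bar R\in H^2$. So $qR$ is a polynomial of degree at most $d$, and $R\in\RR_d$.

We have $\G_{\bar u-\bar R}=\G_{(\bar v-F_*)\bar B}$, and the last symbol has modulus $s$. By Lemma \ref{lem:mult} and (iii),
\[
\|\G_{\bar u-\bar R}\|_\HS^2\leq\|\G_{\bar v}\|_\HS^2+ds^2\leq D/2+2ds^2 .
\]
Since $\G_{u-R}=\G_u$, we conclude that $\|u-R\|^2\leq D+2ds^2\leq(d+1)D$.
\end{proof}

In degree one we need a lower bound for the harmonic extension of $v$.

\begin{lemma}\label{lem:lower}
Let $\kappa=\sqrt{1-s^2}$. Then $|v(a)|\geq2\kappa-1$ for every $a\in\D$.
\end{lemma}
\begin{proof}
Property (i) is M\"obius invariant and implies (ii), so we may take $a=0$. Let $T=T_v$ and $\xi=T^{-1}1$. Then $v\xi=\bar\eta$ for some $\eta\in H^2$ with $\eta(0)=1$.

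We claim that $\xi$ is outer. Let $\xi=\theta\xi_1$ with $\theta$ inner and $\xi_1\in H^2$. Then $v\xi_1=\overline{\theta\eta}$, so $T\xi_1=\overline{\theta(0)}$ and $\xi_1=\overline{\theta(0)}\,\xi$. Comparing norms gives $|\theta(0)|=1$, so $\theta$ is constant. The claim yields
\[
\log|\xi(0)|=\int\log|\xi|\,dm=\int\log|\eta|\,dm\geq\log|\eta(0)|=0 .
\]

By \eqref{pyth} and (ii), $T=U|T|$ with $U$ unitary and $\kappa\leq|T|\leq1$. Since $(T^{-1})^*=U|T|^{-1}$,
\[
\|T-\kappa(T^{-1})^*\|_\op\leq\max_{\kappa\leq\sigma\leq1}|\sigma-\kappa/\sigma|=1-\kappa .
\]
Taking the matrix element at the constant function $1$, we get $|v(0)-\kappa\overline{\xi(0)}|\leq1-\kappa$. Hence $|v(0)|\geq\kappa-(1-\kappa)$.
\end{proof}

\begin{proof}[{\bf Proof of \eqref{one}}]
Let $d=1$ and let $a$ be the zero of $B$. By \eqref{identity},
\[
\min_{c\in\S}\|u-cB\|^2=D+2-2|v(a)|\leq D+\min\{2,\,4(1-\kappa)\}.
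\]
We have
\[
4(1-\kappa)=\frac{4s^2}{1+\kappa}=2s^2+\frac{2s^4}{(1+\kappa)^2}\leq D+\frac12D^2 .
\]
If $\kappa\geq1/2$, then also $4(1-\kappa)\leq\frac83s^2\leq\frac43D$. If $\kappa<1/2$, then $D\geq2s^2>3/2$, and so $2\leq\frac43D$.
\end{proof}

In higher degree one constant must fit several zeros at once. For $\psi:\S\to\S$ and $a,b\in\D$ define
\begin{align}\label{def:omega}
\begin{split}
\omega_\psi(a,b)&=\iint|\psi(x)-\psi(y)|^2d\mu_a(x)\,d\mu_b(y)\\
&=(1-|\psi(a)|^2)+(1-|\psi(b)|^2)+|\psi(a)-\psi(b)|^2 .
\end{split}
\end{align}
Taking $c=\psi(y)$ and averaging in $y$ with respect to $\mu_{a_1}$, we see that for any $a_1,\dots,a_k\in\D$
\begin{align}\label{choose}
\min_{c\in\S}\sum_{j=1}^k\int|\psi-c|^2d\mu_{a_j}\leq\sum_{j=1}^k\omega_\psi(a_j,a_1).
\end{align}

\begin{lemma}\label{lem:osc}
For all $a,b\in\D$ we have $\omega_v(a,b)\leq(10+2\rho(a,b))D$.
\end{lemma}
\begin{proof}
By \eqref{var} and (ii), $1-|v(a)|^2\leq2s^2\leq D$, and the same holds at $b$. Write $\rho=\rho(a,b)$. By (iv), \eqref{growth} and the Cauchy--Schwarz inequality,
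\[
|v(a)-v(b)|^2\leq\big(4s+\sqrt{2\rho}\,\|w\|\big)^2\leq(8+2\rho)(2s^2+\|w\|^2)\leq(8+2\rho)D.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:local}}]
By \eqref{identity}, \eqref{choose} and Lemma \ref{lem:osc}, there is $c\in\S$ with
\[
\|u-cB\|^2\leq D+d(10+2\diam B)D .
\]
Hence $cB$ satisfies \eqref{local1}.

Now let $\|u-B_0\|\leq1/2$, and let $a\in Z(B)$. We show that $a$ is not far from $Z(B_0)$. By M\"obius invariance we may take $a=0$. Then $T_{\overline{BF}}1=0$, and $|u-BF|=s$, so $\|T_{\bar u}1\|_{L^2}\leq s$. Therefore $\|\G_{\bar u}1\|_{L^2}\geq\sqrt{1-s^2}$. Put
\[
X=\|\G_{u-B_0}\|_\HS=\|\G_u\|_\HS\geq s,\qquad Y=\|\G_{\bar u-\bar B_0}\|_\HS .
\]
Since $X^2+Y^2\leq1/4$, we obtain
\[
\sqrt{1-|B_0(0)|^2}=\|\G_{\bar B_0}1\|_{L^2}\geq\sqrt{1-s^2}-Y\geq1-X^2-Y\geq\frac34+Y^2-Y\geq\frac12 .
\]
By \eqref{far}, $a$ is within distance $\log(16d)$ of $Z(B_0)$. So $\diam B\leq\diam B_0+2\log(16d)$, and \eqref{local2} follows from \eqref{local1}.
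\end{proof}

\begin{remark}\rm
If $\|u-B_0\|\leq\delta\leq1/2$, the same computation gives $|B_0(a)|^2\leq4\delta$ for all $a\in Z(B)$. Thus the zeros of $B$ approach those of $B_0$ as $\delta\to0$, as in \cite[Theorem 1.5]{DSW}.
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{thm:global}}]
Averaging \eqref{identity} over the multiples $cB$ gives $\min_c\|u-cB\|^2\leq D+2d$. If $D\geq1/d$, this is at most $3d^2D$ and we take $n=1$. So assume $D<1/d$, and set
\[
L=2\log(d/D),\qquad\text{so that}\qquad 2\log(1/D)\leq L\leq4\log(1/D).
\]
Call two zeros of $B$ linked if their distance is at most $L$. Let $Z_1,\dots,Z_n$ be the connected components of the resulting graph, and factor $B=B_1\cdots B_n$ with $Z(B_i)=Z_i$. Each $Z_i$ has diameter at most $dL$, and different components are more than $L$ apart. Put $C_i=B/B_i$, so that $u\bar B_i=vC_i$.

We first show that $C_i$ is almost constant on $Z_i$. By \eqref{far}, $1-|C_i(a)|^2\leq4de^{-L}$ for $a\in Z_i$. Let $a,a'\in Z_i$ be linked. Consider a point $z$ of the geodesic segment between them, at distance $t\leq L/2$ from the nearer endpoint. It is at distance at least $L-t$ from the zeros of $C_i$. By the Schwarz--Pick lemma and \eqref{far}, the derivative of $C_i$ with respect to hyperbolic arclength at $z$ is at most
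\[
\tfrac12(1-|C_i(z)|^2)\leq2de^{t-L}.
\]
Integrating over both halves of the segment gives $|C_i(a)-C_i(a')|\leq4de^{-L/2}$. Any two points $a,b\in Z_i$ are joined by fewer than $d$ links. So \eqref{def:omega} gives
\[
\omega_{C_i}(a,b)\leq8de^{-L}+16d^4e^{-L}\leq24d^2D^2\leq24dD .
\]
Together with Lemma \ref{lem:osc}, this yields
\[
\omega_{vC_i}(a,b)\leq2\omega_v(a,b)+2\omega_{C_i}(a,b)\leq(20+4dL+48d)D\leq d(68+4L)D .
\]
By \eqref{choose} there are $c_i\in\S$ such that
\begin{align}\label{diag}
\sum_i\sum_{a\in Z_i}\int|u\bar B_i-c_i|^2d\mu_a\leq d^2(68+4L)D .
\end{align}

It remains to bound the interactions. Let $i\neq j$. For $a\in Z_j$ we have $\int\bar B_j\,d\mu_a=0$. Hence \eqref{pairing} and \eqref{far} give
\[
|\langle B_i,B_j\rangle|\leq\sum_{a\in Z_j}\int|B_i-B_i(a)|\,d\mu_a\leq\sum_{a\in Z_j}\sqrt{1-|B_i(a)|^2}\leq\frac{2D}{\sqrt d}\deg B_j .
\]
The sum over all $i\neq j$ is at most $2d^{3/2}D$. Inserting this and \eqref{diag} into \eqref{identity}, we obtain
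\[
\Big\|u-\sum_ic_iB_i\Big\|^2\leq d^2(71+4L)D\leq d^2D\Big(71+16\log\frac1D\Big).\qedhere
\]
\end{proof}

\section{Counterexamples and optimality}\label{sec:counter}
In this section the constants implicit in $O(\cdot)$ depend only on $d$.

\subsection{The constant $d+1$}
For small $t>0$ consider
\[
u_t=\bar z\,\frac{z^{d+1}-t}{1-tz^{d+1}}=-t\bar z+(1-t^2)\sum_{k\geq0}t^kz^{d+k(d+1)} .
\]
Then $u_t\in\A_d$ and $D(u_t)=2t^2$.

\begin{proof}[{\bf Proof of the optimality in Theorem \ref{thm:main}}]
We show that both $\inf_{B\in\B_d}\|u_t\bar B\|^2$ and $\dist(u_t,\RR_d)^2$ are at least $2(d+1)t^2-O(t^3)$.

Let $B=cz^d\bar q/q\in\B_d$ satisfy $\|u_t\bar B\|^2\leq2(d+1)t^2$. By \eqref{energy}, $\|fg\|\leq\|f\|+\|g\|$ for unimodular $f$ and $g$. Hence
\[
\|\bar q/q\|\leq\|\bar z^du_t\|+\|\bar u_tB\|=O(t).
\]
Since $\G_{\bar q/q}\,q=\bar q-1$, we get $\|q-1\|_{L^2}\leq O(t)\|q\|_{L^2}$. As $q$ is a polynomial of degree at most $d$, it follows that $q=1+O(t)$ uniformly on $\S$. Therefore
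\[
cu_t\bar B=\frac{1-t\bar z^{d+1}}{1-tz^{d+1}}\cdot\frac q{\bar q}=1+t(z^{d+1}-\bar z^{d+1})+q-\bar q+O(t^2).
\]
The Fourier modes $\pm(d+1)$ alone give $\|u_t\bar B\|^2\geq2(d+1)t^2-O(t^3)$.

Next let $R=\sum_{k\geq0}r_kz^k\in\RR_d$ satisfy $\|u_t-R\|^2\leq2(d+1)t^2$. Then $r_d=1+O(t)$, and $r_k=O(t)$ for the other $k$ with $1\leq k\leq2d+1$. Write $R=p/q$ with polynomials of degree at most $d$. The coefficients of $z^{d+1},\dots,z^{2d+1}$ in $qR$ vanish, so the matrix $(r_{i+j+1})_{0\leq i,j\leq d}$ is singular. Its upper left $d\times d$ block is a permutation matrix plus $O(t)$, and its last row and column are $O(t)$. The vanishing of the Schur complement forces $r_{2d+1}=O(t^2)$. The modes $-1$ and $2d+1$ now give
\[
\|u_t-R\|^2\geq t^2+(2d+1)|t(1-t^2)-r_{2d+1}|^2=2(d+1)t^2-O(t^3).\qedhere
\]
\end{proof}

Since $\B_1\subset\RR_1$, the case $d=1$ also shows that the coefficient $2$ in \eqref{one} is optimal as $D(u)\to0$.

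\subsection{A chain of bubbles}\label{sec:comb}
Let $d\geq2$. We return to the half-plane, where for $a\in\HH$
\[
b_a(x)=\frac{x-a}{x-\bar a},\qquad d\mu_a=\frac{\Im a}{\pi|x-a|^2}\,dx .
\]
For large $L$ and small $\e>0$, define $a_j=e^{jL}(1+\im/L)$ and $y_j=\Im a_j$ for $1\leq j\leq d$, and
\[
B=\prod_{j=1}^db_{a_j},\qquad h(x)=\frac1L\log\left|\frac{x+\im e^L}{x+\im e^{dL}}\right|,\qquad u=Be^{\im\e h}\in\A_d .
\]
Below, $o(1)$ refers to the limit $(\e,1/L)\to(0,0)$. For $j\neq k$,
\begin{align}\label{sep}
1-|b_{a_k}(a_j)|^2=\frac{4y_jy_k}{|a_j-\bar a_k|^2}=(4+o(1))L^{-2}e^{-|j-k|L}.
\end{align}
In particular $\diam B=(1+o(1))(d-1)L$.

We have $1-d\leq h\leq0$. The harmonic extension of $h$ is given by the same formula, so $h(a_j)=j-d+O(1/L)$. Map $\HH$ conformally onto $\D$ so that $\im e^{dL}$ goes to $0$ and $\im e^L$ goes to some $r\in(0,1)$. Then $\rho(0,r)=(d-1)L$, and $h$ becomes $L^{-1}\log|1-rz|$ plus a constant. Hence
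\[
\|h\|^2=\frac1{2L^2}\log\frac1{1-r^2}\leq\frac{d-1}{2L}.
\]
By Lemma \ref{lem:mult} and \eqref{HS}, and because $e^{\im\e h}$ has degree zero,
\begin{align}\label{Dsmall}
D(u)\leq2\|\G_{e^{\im\e h}}\|_\HS^2=\|e^{\im\e h}\|^2\leq\e^2\|h\|^2\leq\frac{(d-1)\e^2}{2L}.
\end{align}
Then \eqref{identity} gives $\|u-B\|=O(\e)$.

\begin{proposition}\label{prop:chain}
As $(\e,1/L)\to(0,0)$,
\begin{align}\label{chain}
\dist(u,\B_d)^2\geq\Big(\frac{d(d^2-1)}{36}-o(1)\Big)\e^2 .
\end{align}
If in addition $\e L^2e^L\to0$, the same bound holds for $\dist(u,\M_d)^2$.
\end{proposition}
\begin{proof}
It suffices to consider competitors $S=B_1+\dots+B_n\in\M_d$ with $\|u-S\|\leq\|u-B\|$. These satisfy $\|B-S\|=O(\e)$. All the estimates below are uniform in $S$.

\emph{Step 1: the zeros move by $O(\e)$.} Let $\tilde B=B_1\cdots B_n$, so that $\tilde B\bar S\in H^\infty$. We have $\tilde B\bar b_{a_j}-\tilde B(a_j)\bar b_{a_j}\in H^\infty$ and $\|\G_{\bar b_{a_j}}\|_\HS=1$. Using Lemma \ref{lem:mult} twice, we get
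\[
|\tilde B(a_j)|=\|\G_{\tilde B\bar b_{a_j}}\|_\HS\leq\|\G_{\tilde B\bar B}\|_\HS=\|\G_{\tilde B(\bar B-\bar S)}\|_\HS\leq\|B-S\|=O(\e).
\]
So each $a_j$ is within hyperbolic distance $O(\e^{1/d})$ of a zero $\tilde a_j$ of $\tilde B$. By \eqref{sep}, the points $\tilde a_1,\dots,\tilde a_d$ are far apart, and hence they are all the zeros of $\tilde B$. Moreover $|b_{\tilde a_k}(a_j)|\geq1/2$ for $k\neq j$. It follows that $|b_{\tilde a_j}(a_j)|=O(\e)$, that is,
\begin{align}\label{move}
\tilde a_j=a_j-\e\beta_jy_j,\qquad\beta_j=O(1).
\end{align}

\emph{Step 2: if $\e L^2e^L\to0$, then $n=1$.} Consider a Blaschke product with a set $Z$ of simple zeros. By partial fractions, it equals a constant plus $\sum_{a\in Z}\lambda_ab_a$, where
\[
|\lambda_a|=\prod_{a'\in Z\setminus\{a\}}|b_{a'}(a)|^{-1}.
\]
Thus, up to constants, $B=\sum_j\lambda_jb_{a_j}$ and $S=\sum_j\tilde\lambda_jb_{\tilde a_j}$, with coefficients of size $O(1)$. By \eqref{move} and affine invariance, $\|b_{a_j}-b_{\tilde a_j}\|=O(\e)$. By \eqref{bloch} and \eqref{sep}, the Gram matrix $(\langle b_{a_j},b_{a_k}\rangle)$ is $I+o(1)$. Hence $\lambda_j-\tilde\lambda_j=O(\e)$.

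Suppose $n\geq2$. Then for some $j$ the points $\tilde a_j$ and $\tilde a_{j+1}$ are zeros of different summands of $S$. Therefore
\[
|\tilde\lambda_j|\leq\prod_{k\neq j,j+1}|b_{\tilde a_k}(\tilde a_j)|^{-1}=|\lambda_j|\,|b_{a_{j+1}}(a_j)|+O(\e).
\]
Here we used \eqref{move} and the fact that $|b_a(a')|$ is a metric on $\HH$. Since $|\lambda_j|\geq1$, we get $1-|b_{a_{j+1}}(a_j)|=O(\e)$. This contradicts \eqref{sep}.

\emph{Step 3: the case $n=1$.} Now $S=e^{\im\theta}\prod_kb_{\tilde a_k}$ with $|\theta|\leq\pi$. By \eqref{move}, uniformly on $\R$,
\[
\frac{b_{\tilde a_k}}{b_{a_k}}=\exp\Big(2\im\arg\frac{x-\tilde a_k}{x-a_k}\Big)=e^{\im\e\psi_k+O(\e^2)},\qquad\psi_k=2\Im\frac{\beta_ky_k}{x-a_k}=O(1).
\]
Also $d\mu_{\tilde a_j}=(1+O(\e))\,d\mu_{a_j}$. So \eqref{identity} gives
\[
\|u-S\|^2\geq(1-O(\e))\sum_j\int\Big|e^{\im\e(h-\sum_k\psi_k)-\im\theta+O(\e^2)}-1\Big|^2d\mu_{a_j}.
\]
The left-hand side is $O(\e^2)$, which forces $\theta=\e t$ with $t=O(1)$. Hence
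\begin{align}\label{linear}
\e^{-2}\|u-S\|^2\geq\sum_j\int\Big(h-t-\sum_k\psi_k\Big)^2d\mu_{a_j}-O(\e).
\end{align}

Fix $j$. By \eqref{var}, $h=j-d+o(1)$ in $L^2(\mu_{a_j})$. For $k\neq j$ we have $\psi_k=o(1)$ in $L^2(\mu_{a_j})$, because the semigroup property of the Poisson kernel gives
\[
\int\frac{y_k^2}{|x-a_k|^2}\,d\mu_{a_j}=\frac{y_k(y_j+y_k)}{|a_j-\bar a_k|^2}=O(L^{-2}).
\]
Finally $\psi_j=\Re\big(\beta_j(1-\bar b_{a_j})\big)$, and $b_{a_j}$ maps $\mu_{a_j}$ to $m$. So for every real $\gamma$,
\[
\int(\gamma-\psi_j)^2d\mu_{a_j}=(\gamma-\Re\beta_j)^2+\frac12|\beta_j|^2\geq\frac{\gamma^2}3 .
\]
The right-hand side of \eqref{linear} is therefore at least
\[
\frac13\sum_{j=1}^d(j-d-t)^2-o(1)\geq\frac{d(d^2-1)}{36}-o(1).
\]
Steps 1 and 3 prove \eqref{chain}, and Step 2 extends it to $\M_d$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:counter}}]
For (a), fix $\e$ so small that \eqref{chain} gives $\dist(u,\B_d)^2\geq\e^2/10$ for all large $L$. Then let $L\to\infty$ and use \eqref{Dsmall}.

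For (b), take $\e=L^{-3}e^{-L}$ and let $L\to\infty$. Proposition \ref{prop:chain} applies to both $\B_d$ and $\M_d$, and in particular $D(u)>0$. The function $x\log(1/x)$ is increasing near $0$, so \eqref{Dsmall} gives
\[
D(u)\log\frac1{D(u)}\leq(1+o(1))(d-1)\e^2,\qquad D(u)\diam B\leq(1+o(1))\frac{(d-1)^2}2\e^2 .
\]
The two quotients in (b) are thus asymptotically at least $\frac{d(d+1)}{36}$ and $\frac{d(d+1)}{18(d-1)}\geq\frac d{18}$.
\end{proof}

\appendix
\section{The example in Theorem \ref{thm:one}}
Let $\sigma=3/10$ and $a=3/40$, and define
\[
\eta(z)=\frac{z^2+a}{1+az^2},\qquad u=z\,\frac{1-\sigma\bar\eta}{1-\sigma\eta}=z\Big(-\sigma\bar\eta+\frac{1-\sigma^2}{1-\sigma\eta}\Big).
\]
Since $\Re(1-\sigma\eta)>0$, we have $u\in\A_1$. Put $A=\frac{1-\sigma^2}{1-\sigma a}$ and $b=\frac{\sigma-a}{1-\sigma a}$, so that $\frac{1-\sigma^2}{1-\sigma\eta}=A\frac{1+az^2}{1-bz^2}$. The even Fourier coefficients of $u$ vanish, and for $k\geq1$
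\[
\hat u(1)=A-\sigma a,\qquad\hat u(2k+1)=A(a+b)b^{k-1},\qquad\hat u(1-2k)=-\sigma(1-a^2)(-a)^{k-1}.
\]
It follows that
\[
D(u)=2\sigma^2(1+a^2),\qquad1-\hat u(1)=\frac{\sigma^2(1-a^2)}{1-\sigma a}.
\]

For our values, $\hat u(1)>0.9$, $3\hat u(3)<0.86$ and $0<b<1/4$. Hence $(2k+1)\hat u(2k+1)\leq\hat u(1)$ for all $k\geq0$, and so
\[
(1-|z|^2)\,|(P_+u)'(z)|\leq(1-|z|^2)\,\hat u(1)\sum_{k\geq0}|z|^{2k}=\hat u(1),\qquad z\in\D .
\]
By \eqref{bloch}, $\sup_{\phi\in\B_1}\Re\langle u,\phi\rangle=\hat u(1)$. Therefore $\dist(u,\B_1)^2=D(u)+2-2\hat u(1)$, and
\[
\frac{\dist(u,\B_1)^2}{D(u)}=1+\frac{1-a^2}{(1+a^2)(1-\sigma a)}=1+\frac{1591\cdot400}{1609\cdot391}>2.01 .
\]
This completes the proof of Theorem \ref{thm:one}.

\end{document}
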